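\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal CLT error bounds in Wasserstein metrics of every order under sharp mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much mixing is needed for the optimal rate $O(N^{-1/2})$ in the CLT in the Wasserstein metric $\cW_p$, without assuming stationarity. For $\psi$-mixing sequences with linearly growing variance and bounded moments of order $p+2$, the rate holds for every $p\ge1$ as soon as $\sum_n n^{-1/2}\psi(n)<\infty$. For $p>1$ this series condition cannot be weakened. Hafouta and Lepp\"anen had treated $p=2$ under $\sum_n n^2\psi(n)<\infty$. For uniformly bounded sequences with $\phi(n)=O(n^{-a})$, $a>1/2$, we obtain the rate $O(\Var(S_N)^{-1/2})$ for every $p$, however slowly the variance grows. We also find the critical exponents for $\rho$-mixing, for $\alpha$-mixing, and for the functional correlation bounds satisfied by chaotic dynamical systems.
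\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be centered random variables, and put $S_N=X_1+\ldots+X_N$, $V_N=\Var(S_N)$ and $W_N=V_N^{-1/2}S_N$. For $p\geq1$, the Wasserstein distance $\cW_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings of the two laws. If the summands are independent, $\sup_j\|X_j\|_{p+2}<\infty$ and $V_N\ge cN$, then
\begin{equation}\label{opt}
\cW_p(W_N,N(0,1))=O(N^{-1/2}).
\end{equation}
This is due to Rio \cite{R09} for $p\le2$ and to Bobkov \cite{B18} in general. Neither the rate nor the order of the moment can be improved.

For stationary dependent sequences, \eqref{opt} was proved for $p=1$ by Dedecker and Rio \cite{DR08}. Dedecker, Merlev\`ede and Rio \cite{DMR23} proved it for $p=2$ and bounded variables when $\sum n^2\alpha(n)<\infty$, and in fact under weaker dependence coefficients. Fang \cite{F19} treated $p=2$ under local dependence. Liu and Austern \cite{LA} reached every $p$ for locally dependent variables, and for stationary fields with more than $p+2$ moments and interlaced mixing coefficients. In dimension one their condition requires at least $\sum n^{\lceil p\rceil}\alpha(n)<\infty$. Jirak \cite{J} obtains \eqref{opt} from $p+2$ moments, $p\geq 2$, for functions of iid sequences, under assumptions on the functional dependence measure rather than on mixing coefficients. See also \cite{ZX} for Markov chains and \cite{DH25} for sequences of uniformly expanding maps.

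The closest work is that of Hafouta and Lepp\"anen \cite{HL}, who proved \eqref{opt} for $p=2$ without stationarity. We extend their theorems on classical sums to all $p$, and we lower the required mixing rates to the critical ones. In the table, $a$ means that the coefficient is $O(n^{-a})$, and the last column holds for every $p>1$.

\begin{center}\small
\begin{tabular}{l|l|l|l}
dependence & \cite{HL}, $p=2$ & this paper & \eqref{opt} can fail if\\ \hline
$\psi$-mixing & $\sum n^2\psi(n)<\infty$ & $\sum n^{-1/2}\psi(n)<\infty$ & the series diverges\\
$\phi$-mixing & $\sum n^2\phi(n)<\infty$, bounded & $a>1/2$ & $a=1/2$\\
$\rho$-mixing & -- & $a>\max(2,p)/4$ & $a<\max(2,p)/4$\\
$\alpha$-mixing, bounded & -- & $\sum n^p\alpha(n)<\infty$ & $a<p+1$\\
functional correlation & $a>3$ & $a>p+1$ & $a<p+1$
\end{tabular}
\end{center}

For $\psi$-, $\phi$- and $\rho$-mixing we need only $p+2$ moments. Note that the thresholds for $\psi$ and $\phi$ do not depend on $p$, and that they do not even force the coefficients to be summable. For $\psi$-mixing and for functional correlation bounds, the variance enters only through $V_N$. For bounded $\phi$-mixing sequences nothing is assumed about it. In the remaining cases we take $p>1$ and assume that the variance is linear on all long intervals, which for weakly stationary sequences is the same as $V_N\ge cN$. We do not know whether this local assumption can be dropped there.

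The proofs in \cite{F19,DMR23,LA,HL} go through Rio's bound of $\cW_p^p$ by a Zolotarev distance \cite{R09}. That route needs an expansion with remainder $O(N^{-p/2})$, which is costly in terms of mixing. We use instead a single test function built from the optimal coupling. Its derivative has $L^{p/(p-1)}$ norm at most $\cW_p^{p-1}$, so an expansion of the order needed for $\cW_1$ suffices.

The paper is organized as follows. Section \ref{S2} contains the general bound. Sections \ref{S3} and \ref{S4} apply it, through Stein's method, to functional correlation bounds and to $\psi$-mixing. Section \ref{S5} uses Lindeberg's method for $\phi$-, $\rho$- and $\alpha$-mixing, and removes the variance assumption for bounded sequences. The counterexamples are in Section \ref{S6}.

\medskip\noindent\textbf{Notation.}
For an interval $I$ of indices, $S_I=\sum_{j\in I}X_j$, $V_I=\Var(S_I)$, and $G_I$ has law $N(0,V_I)$. The variable $Z$ is standard normal and independent of everything else. Let $\cF_k=\sigma(X_j:j\le k)$ and $\cF^k=\sigma(X_j:j\ge k)$. The coefficients $\psi(n)$, $\phi(n)$, $\alpha(n)$ are the suprema, over $k$, $A\in\cF_k$ and $B\in\cF^{k+n}$, of $|P(A\cap B)-P(A)P(B)|$ divided respectively by $P(A)P(B)$, $P(A)$ and $1/2$. The coefficient $\rho(n)$ is the supremum over $k$ of the maximal correlation between $\cF_k$ and $\cF^{k+n}$. Recall that $\phi\le\psi$, $\rho\le\psi$ and $\rho\le2\sqrt\phi$ \cite{Br}. Constants $C,c>0$ may change from line to line and never depend on $N$.

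\section{A general Wasserstein-$p$ bound for the CLT}\label{S2}

In this section $S\in L^p$ is centered with variance $V>0$, $G$ has law $N(0,V)$, and $w=\cW_p(S,G)>0$. Thus $\cW_p(S/\sqrt V,N(0,1))=w/\sqrt V$.

\subsection{The test function}

The next lemma is a localized form of Rio's inequality \cite[Theorem 3.1]{R09}. Its proof uses Minty's parametrization of a monotone set by the diagonal \cite{Mi}.

\begin{lemma}\label{test}
There is a $1$-Lipschitz function $u$ with $\|u(G)\|_p\le w$ such that the function $h(x)=\int_0^x\sgn(u(z))|u(z)|^{p-1}dz$ satisfies
\[
w^p\le p2^{p-1}\big(Eh(S)-Eh(G)\big).
\]
\end{lemma}

\begin{proof}
Use the quantile coupling, so that $\Delta=S-G$ has $\|\Delta\|_p=w$. Any two values $(x,y),(x',y')$ of $(S,G)$ satisfy $(x-x')(y-y')\ge0$, and hence $|(x-y)-(x'-y')|\le|(x+y)-(x'+y')|$. So $\Delta/2=u(m)$, where $m=(S+G)/2$ and $u$ is $1$-Lipschitz. Extend $u$ to $\mathbb R$ with the same constant. Then $|u(G)|\le|u(m)|+|m-G|=|\Delta|$. For $z$ strictly between $G$ and $S$, the number $u(z)$ has the sign of $\Delta$ and $|u(z)|\ge|\Delta|/2-|z-m|$. Integrating gives $h(S)-h(G)\ge\frac2p(|\Delta|/2)^p$.
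\end{proof}

We shall use the following elementary fact, valid for $1<b<\infty$:
\begin{equation}\label{dens}
\Big\|\frac{dN(z,V')}{dN(0,V)}\Big\|_{L^b(N(0,V))}\le C_{b,K}
\quad\text{if }\ \frac12\le\frac{V'}V\le1+\frac1{2b},\ \ |z|\le K\sqrt V .
\end{equation}

For $\lambda\ge0$ let $h_\lambda(x)=\int_0^xg_\lambda$, where $g_\lambda=\sgn(u)\one\{|u|>\lambda\}$. Then $h=\int h_\lambda\,d\mu(\lambda)$, where $d\mu=(p-1)\lambda^{p-2}d\lambda$ on $(0,\infty)$ if $p>1$, and $\mu=\delta_0$ if $p=1$. The bounded solution of Stein's equation $Vf'(x)-xf(x)=h_\lambda(x)-Eh_\lambda(G)$ is given by
\begin{equation}\label{OU}
\begin{split}
f_\lambda(x)&=-\int_0^1Eg_\lambda\big(sx+\sqrt{(1-s^2)V}Z\big)\,ds,\\
\sqrt Vf_\lambda'(x)&=-\int_0^1E\big[Zg_\lambda\big(sx+\sqrt{(1-s^2)V}Z\big)\big]\frac{s\,ds}{\sqrt{1-s^2}}.
\end{split}
\end{equation}
The function $f'_\lambda$ is Lipschitz, with $Vf''_\lambda=g_\lambda+f_\lambda+xf'_\lambda$ and $V|f''_\lambda|\le2$ almost everywhere \cite[Lemma 2.4]{CGS}. Hence
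\[
\Theta_\lambda(x)=|g_\lambda(x)|+|f_\lambda(x)|+\sqrt V|f_\lambda'(x)|+|f_\lambda(x)+xf_\lambda'(x)|
\]
is at most $6$, and it dominates $|f_\lambda|$, $\sqrt V|f'_\lambda|$ and $V|f''_\lambda|$. For $\lambda>0$ put
\[
\Psi_\lambda(x)=\sup_y\big\{\Theta_\lambda(x+y)-6(8|y|/\lambda-1)_+\big\}.
\]
This function is $48/\lambda$-Lipschitz, and
\begin{equation}\label{sand}
\sup_{|y|\le\lambda/8}\Theta_\lambda(x+y)\le\Psi_\lambda(x)\le\sup_{|y|\le\lambda/4}\Theta_\lambda(x+y).
\end{equation}
Finally let $\Theta=\int\Theta_\lambda\,d\mu$ and, for $p>1$, $\Psi=\int\Psi_\lambda\,d\mu$.

\begin{proposition}\label{gen}
For every $p\geq1$,
\begin{equation}\label{stein}
w^p\le C_p\int\big|E[Sf_\lambda(S)-Vf_\lambda'(S)]\big|\,d\mu(\lambda).
\end{equation}
If $p>1$, the following also hold for every random variable $Y$.
\begin{itemize}
\item[(a)] For every $\ve>0$ and every coupling of $Y$ with $G$,
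\[
E\Psi_\lambda(Y)\le C_{p,\ve}\min(1,w/\lambda)^{p-\ve}+6P(|Y-G|>\lambda/4).
\]
\item[(b)] $\Theta(x+y)\le\Psi(x)+C_p|y|^{p-1}$ for all $x,y$.
\item[(c)] Let $1\le b<p/(p-1)$ and $r=\max(1,(p-1)b)$. There is $\ve_0=\ve_0(p,b)>0$ such that, if $G'$ has law $N(0,V')$ with $|V'/V-1|\le\ve_0$, then
\[
\|\Psi(Y)\|_b\le C_{p,b}\big(w+\cW_r(Y,G')\big)^{p-1}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Inequality \eqref{stein} is Lemma \ref{test} combined with Stein's equation. For (b), use \eqref{sand} when $\lambda\ge8|y|$ and $\Theta_\lambda\le6$ otherwise.

Let $\Theta^*_\lambda(x)=\sup_{|y|\le\lambda/2}\Theta_\lambda(x+y)$. We claim that for every $\ve>0$,
\begin{equation}\label{star}
E\Theta^*_\lambda(G)\le C\min(1,w/\lambda)^{p-\ve}.
\end{equation}
We may assume $\lambda\ge8w$. Let $A=\{|u|>\lambda/2\}$ and $\pi=P(G\in A)\le(2w/\lambda)^p$. If $|y|\le\lambda/2$, then $|g_\lambda(z+y)|\le\one_A(z)$. So \eqref{OU} gives
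\[
\Theta_\lambda^*(x)\le\one_A(x)+C\Big(1+\frac{|x|+\lambda}{\sqrt V}\Big)\int_0^1E\big[(1+|Z|)\one_A\big(sx+\sqrt{(1-s^2)V}Z\big)\big]\frac{ds}{\sqrt{1-s^2}}.
\]
At $x=G$ the argument of $\one_A$ has law $N(0,V)$. By H\"older's inequality, $E\Theta^*_\lambda(G)\le C_\eta(1+\lambda/\sqrt V)\pi^{1-\eta}$ for every $\eta>0$. This proves \eqref{star} if $\lambda\le8\sqrt V$. Otherwise $|u(0)|\le w+\sqrt V\le\lambda/4$, so $A\subset\{|x|>\lambda/4\}$ and $\pi\le2e^{-\lambda^2/(32V)}$. Then $\lambda/\sqrt V\le C_\eta\pi^{-\eta}$, and \eqref{star} follows again.

By \eqref{dens}, H\"older's inequality and $\Theta_\lambda^*\le6$, the bound \eqref{star} remains true with $G'$ in place of $G$ if $\ve_0$ is small in terms of $\ve$. By \eqref{sand},
\[
\Psi_\lambda(Y)\le\Theta^*_\lambda(G')+6\cdot\one\{|Y-G'|>\lambda/4\}.
\]
With $G'=G$ this gives (a). Integrating in $\lambda$ gives $\Psi(Y)\le\int\Theta^*_\lambda(G')\,d\mu+C|Y-G'|^{p-1}$. Since $\|\Theta^*_\lambda(G')\|_b\le C\min(1,w/\lambda)^{(p-\ve)/b}$, we obtain (c) by choosing $\ve$ with $(p-\ve)/b>p-1$.
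\end{proof}

\subsection{A dyadic expansion}

We now take $S=S_N$, and set $X_i=0$ for $i\notin[1,N]$. As in \cite{HL}, we expand along punctured sums. Here the holes are dyadic, and we stop at the second derivative.

Fix integers $\ell,J\ge1$. For $j\ge1$ put $m_j=2^{j-1}\ell$, and call the intervals $(km_j,(k+1)m_j]$, $k\in\mathbb Z$, the \emph{blocks of level $j$}. Given $n$, let $B_j$ be the block of level $j$ containing $n$, and let $B_j^+$ be its union with its two neighbours. Both $B_j$ and $B_j^+$ are at distance at least $m_j$ from the complement of $B_{j+1}^+$, and $B_j$ is at distance at least $m_j$ from the complement of $B_j^+$. For $f=f_\lambda$ define $T_0=0$, $T_j=S_{B_j^+}$ and
\[
Y_j=S-T_j,\qquad R_j=T_{j+1}-T_j,\qquad Q_j=f(Y_j)-f(Y_{j+1})-R_jf'(Y_{j+2}).
\]
For $j\ge1$ these variables depend on $n$ only through $B_j$. We have
\begin{equation}\label{exp}
E[Sf(S)-Vf'(S)]=\sum_{n=1}^N\Big(\sum_{j=0}^{J-1}\cE_{j,n}+\cR_n\Big),
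\end{equation}
where
\begin{align*}
\cE_{j,n}&=E[X_nQ_j]+E[X_nR_j]\,E[f'(Y_{j+2})-f'(S)]+\Cov\big(X_nT_j,f'(Y_{j+1})-f'(Y_{j+2})\big),\\
\cR_n&=E[X_nf(Y_J)]-E[X_nY_J]\,Ef'(S)+\Cov\big(X_nT_J,f'(Y_{J+1})\big).
\end{align*}
To see this, write $f(S)=f(Y_J)+\sum_{j<J}(Q_j+R_jf'(Y_{j+2}))$ and $S=Y_J+\sum_{j<J}R_j$ in the expression $E[X_nf(S)]-E[X_nS]Ef'(S)$. Then sum $\sum_{j<J}\Cov(X_nR_j,f'(Y_{j+2}))$ by parts.

\section{Wasserstein-$p$ rates under functional correlation decay}\label{S3}

Let $\|F\|_\Lip$ be the sum of $\|F\|_\infty$ and the largest Lipschitz constant of $F$ in a single coordinate. The following is Assumption 1 of \cite{HL}. The variables, $L$ and $C_*$ may depend on $N$.

\medskip\noindent\textbf{Assumption 1.} We have $|X_n|\le L$ with $L\ge1$. If $n_1<\ldots<n_k$, $1\le l<k$ and $F:[-L,L]^k\to\mathbb R$, then $EF(X_{n_1},\ldots,X_{n_k})$ changes by at most $C_*\|F\|_\Lip(n_{l+1}-n_l)^{-\theta}$ when $(X_{n_{l+1}},\ldots,X_{n_k})$ is replaced by an independent copy.

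\begin{theorem}\label{FCB}
Let $p\ge1$, and let Assumption 1 hold with $\theta>p+1$. Then, whenever $V_N>0$,
\[
\cW_p(W_N,N(0,1))\le C_{p,\theta}L^3(C_*+1)NV_N^{-3/2}.
\]
\end{theorem}

\begin{remark}
The case $p=2$ is the bound of \cite{HL}. Sequential compositions of Liverani--Saussol--Vaienti maps with parameters at most $\beta<1$, started from Lebesgue measure, satisfy Assumption 1 for uniformly Lipschitz observables and every $\theta<1/\beta-1$ \cite{L17}. They therefore satisfy \eqref{opt} if $\beta<1/(p+2)$ and $V_N\ge cN$.
\end{remark}

\begin{proof}
We may assume that $p>1$, by increasing $p$ slightly, and that $L=1$, by scaling. Put $K=C_*+1$ and $V=V_N$. We must show that $w\le CKN/V$. Since $\sum_j|EX_iX_j|\le CK$, we have $V_I\le CK|I|$. So we may assume $w\ge1$.

Let $F_1$ depend on the coordinates in an interval, and let $F_2$ depend on coordinates at distance at least $m$ from it. Apply Assumption 1 to $F_1F_2$ at each of the two gaps, and then once to $F_2$. This gives
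\begin{equation}\label{fcbcov}
|\Cov(F_1,F_2)|\le3C_*m^{-\theta}\|F_1\|_\Lip\|F_2\|_\Lip .
\end{equation}
We use \eqref{exp} with $J$ so large that $Y_J=0$, so that $\cR_n=0$. The length $\ell$ will depend on $\lambda$.

\medskip\noindent\textbf{Bound for $j\ge1$.}
Since $|f''|\le2/V$, we have, as functions of the coordinates,
\[
\|Q_j\|_\Lip\le Cm_j^2/V,\qquad
\|R_j\|_\Lip+\|X_nT_j\|_\Lip+V\|f'(Y_{j+1})-f'(Y_{j+2})\|_\Lip\le Cm_j .
\]
Also $|f'(Y_{j+2})-f'(S)|\le Cm_j/V$. By \eqref{fcbcov}, $\sum_{j\ge1}|\cE_{j,n}|\le CK\ell^{2-\theta}/V$.

\medskip\noindent\textbf{Bound for $j=0$.}
If $\ell=1$, then $|\cE_{0,n}|\le C/V$. Suppose instead that $\lambda\ge w$ and $\ell\le\lambda/100$. Every convex combination of $S,Y_1,Y_2$ lies within $12\ell\le\lambda/8$ of $Y_3$. By \eqref{sand},
\[
V|Q_0|\le2(T_1^2+T_2^2)\Psi_\lambda(Y_3),\qquad V|f'(Y_2)-f'(S)|\le6\ell\,\Psi_\lambda(Y_3).
\]
We have $E(T_1^2+T_2^2)\le CK\ell$ and $|EX_nR_0|\le CK$. The covariance of $T_1^2+T_2^2$ and $\Psi_\lambda(Y_3)$ is at most $CK\ell^{2-\theta}$, by \eqref{fcbcov}. Since $|Y_3-S|\le\lambda/8$, Proposition \ref{gen}(a) and Markov's inequality give $E\Psi_\lambda(Y_3)\le C(w/\lambda)^{p-\ve}$. Hence
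\[
|\cE_{0,n}|\le CKV^{-1}\big(\ell(w/\lambda)^{p-\ve}+\ell^{2-\theta}\big).
\]

\noindent\textbf{Conclusion.}
Choose $\ve>0$ with $(1-2\ve)(\theta-2)>p-1$. Take $\ell=1$ if $\lambda\le200w$, and otherwise $\ell=\lceil(\lambda/(200w))^{1-2\ve}\rceil\le\lambda/100$. Substituting $\lambda=wx$ in \eqref{stein}, we get
\[
w^p\le\frac{CKN}Vw^{p-1}\Big(1+\int_1^\infty\big(x^{-1-\ve}+x^{p-2-(1-2\ve)(\theta-2)}\big)dx\Big).
\]
The integral converges.
\end{proof}

\section{Optimal rates for $\psi$-mixing sequences under the $(p+2)$-th moment condition}\label{S4}

\begin{theorem}\label{Psi}
Let $p\ge1$ and $\gamma=\sup_j\|X_j\|_{p+2}<\infty$. Suppose that
\begin{equation}\label{psicond}
\sum_{n\ge1}n^{-1/2}\min(\psi(n),1)<\infty .
\end{equation}
Then, whenever $V_N>0$,
\[
\cW_p(W_N,N(0,1))\le C\gamma^3NV_N^{-3/2}.
\]
The constant depends only on $p$ and on a nonincreasing majorant of $\psi$ satisfying \eqref{psicond}. In particular, \eqref{opt} holds if $V_N\ge cN$.
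\end{theorem}

We shall use Shao's inequality \cite[Theorem 1.1]{Sh}. If $r\ge2$ and $(\xi_j)$ is a centered sequence with $\sum_i\rho(2^i)^{2/r}<\infty$, then
\begin{equation}\label{shao}
E|\xi_1+\ldots+\xi_m|^r\le C\big(m^{r/2}\max_j\|\xi_j\|_2^r+m\max_jE|\xi_j|^r\big),
\end{equation}
where $C$ depends only on $r$ and on a majorant of $\rho$.

\begin{lemma}\label{FN}
Suppose that $\sup_j\|X_j\|_{p+2}\le1$ and that $\rho(n)$ decays polynomially. Let $M$ be a sum of at most $k$ variables $|S_I|$ with $|I|\le km$. Let $\eta>0$ and $t=m^{1/2+\eta}$. Then, with constants independent of $m$ and of the intervals,
\[
\|M\|_{p+2}\le C\sqrt m,\qquad E[M^{p+2};M>t]\le Cm .
\]
Moreover, $\|M\one_{M\le t}\|_r\le C\sqrt m$ if $r\ge p+2$ and $\eta\le1/(2r)$.
\end{lemma}

\begin{proof}
Split each $X_j$ at level $\sqrt m$ and center both parts. The large part has variance at most $m^{-p/2}$. By \eqref{shao}, $M\le M'+M''$, where $\|M'\|_s\le C_s\sqrt m$ for all $s$, and $E(M'')^{p+2}\le C(m^{1-p^2/4}+m)\le Cm$. This gives the first bound. For the second, use $M\one_{M>t}\le2M''+2M'\one_{M'>t/2}$ and take $s$ large. For the third, use $M\one_{M\le t}\le M'+\min(M'',t)$ and $E\min(M'',t)^r\le Cmt^{r-3}\le Cm^{r/2}$.
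\end{proof}

\begin{proof}[Proof of Theorem \ref{Psi}]
By scaling we may assume $\gamma\le1$, and we must show that $w\le CN/V$, where $V=V_N$. Condition \eqref{psicond} gives $\rho(n)\le Cn^{-1/2}$, so Lemma \ref{FN} applies and $V\le CN$. We argue by induction on $\lceil2p\rceil$. For $p>1$ we assume the theorem for $p'=\max(1,p-1/2)$ and all sequences with the given majorant of $\psi$.

Fix $\ell$ with $\psi(\ell)\le1/4$. Consider an interval and the two half-lines at distance at least $m\ge\ell$ from it. The joint law of the three groups of variables has density between $(1-\psi(m))^2$ and $(1+\psi(m))^2$ with respect to the product of their laws. The joint law of the two outer groups has density within $\psi(m)$ of $1$. So, if $\xi$ depends on the interval and $\xi'$ on the half-lines,
\begin{equation}\label{psicov}
|\Cov(\xi,\xi')|\le5\psi(m)E|\xi|\,E|\xi'| .
\end{equation}

Let $c_0>0$ be small. If $c_0V<\ell$, then $w\le\|S\|_p+\|G\|_p\le C\sqrt N\le CN/V$. Otherwise we use \eqref{exp} with the largest $J$ such that $m_J\le c_0V$. Put $m_0=\ell$ and $\Lambda=(w+N/V)^{p-1}$.

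\medskip\noindent\textbf{The main estimate.}
Fix $n$ and $0\le j\le J$, and let $m=m_j$ and
\[
M=|X_n|+|T_j|+|T_{j+1}|+|T_{j+2}|,\qquad M_+=M+|T_{j+3}|.
\]
Let $Y$ be a deterministic convex combination of $S,Y_j,Y_{j+1},Y_{j+2}$. We claim that
\begin{equation}\label{claim}
E[M^i\Theta(Y)]\le Cm^{i/2}\Lambda\qquad\text{for }i=0,1,2,\text{ and also for }i=3\text{ if }j=0.
\end{equation}
For $p=1$ this is clear, because $\Theta\le6$. Let $p>1$. By Proposition \ref{gen}(b), $\Theta(Y)\le\Psi(Y_{j+3})+CM_+^{p-1}$. By Proposition \ref{gen}(c), $E\Psi(Y_{j+3})\le C(w+\sqrt m)^{p-1}$. Together with \eqref{psicov}, this gives for every function $\chi\ge0$
\begin{equation}\label{fact}
E[\chi(M)\Theta(Y)]\le C(w+\sqrt m)^{p-1}E\chi(M)+CE[\chi(M)M_+^{p-1}].
\end{equation}
Taking $\chi(M)=M^i$ proves \eqref{claim} for $j=0$.

For $j\ge1$ let $t=m^{1/2+\eta}$ with $\eta$ small, and take $\chi(M)=M^i\one_{M>t}$. By Lemma \ref{FN}, the right side of \eqref{fact} is at most
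\[
C(w+\sqrt m)^{p-1}mt^{i-p-2}+Cmt^{i-3}\le Cm^{i/2}\Lambda .
\]
It remains to treat the event $M\le t$. Write $Y=\sum c_kX_k$ with $0\le c_k\le1$, and let $V'=\Var Y$. Since $\|Y-S\|_2\le C\sqrt{c_0V}$, we have $|V'/V-1|\le\ve_0$ for small $c_0$. The induction hypothesis, applied to $(c_kX_k)$, gives $\cW_{p'}(Y,N(0,V'))\le CN/V$. So Proposition \ref{gen}(c) with $b=(p-1/2)/(p-1)$ gives $\|\Theta(Y)\|_b\le\|\Psi(Y)\|_b\le C\Lambda$. H\"older's inequality and the last assertion of Lemma \ref{FN} now prove \eqref{claim}.

\medskip\noindent\textbf{Bound on the terms $\cE_{j,n}$.}
By Taylor's formula, $V|Q_j|$ is at most $M^2$ times an average of $\Theta_\lambda(Y)$ over convex combinations $Y$ as above. Likewise, $V|f'(Y_{j+1})-f'(Y_{j+2})|$ and $V|f'(Y_{j+2})-f'(S)|$ are at most $M$ times such averages. The averaging measures do not depend on $\lambda$. So \eqref{claim} gives $\int|\cE_{0,n}|\,d\mu\le C\Lambda/V$.

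For $j\ge1$ we first sum over the indices $n$ in a block $B$ of level $j$, which replaces $X_n$ by $S_B$. Each of the three terms of $\cE_{j,n}$ then contains a covariance to which \eqref{psicov} applies. Since $E|S_B|+E|R_j|\le C\sqrt{m_j}$ and $E|S_BT_j|\le Cm_j$, we obtain
\[
\int\Big|\sum_{n\in B}\cE_{j,n}\Big|\,d\mu\le C\psi(m_j)m_j^{3/2}\Lambda/V .
\]
At most $CN/m_j$ blocks meet $[1,N]$, and $\sum_j\psi(m_j)\sqrt{m_j}<\infty$ by \eqref{psicond}. The total is at most $C\Lambda N/V$.

\medskip\noindent\textbf{Bound on the terms $\cR_n$.}
Let $B$ have level $J$. We use \eqref{psicov}, the bound $\|Y_J\|_2\le C\sqrt V$, and \eqref{claim} with $i=0$. They give
\[
\int\Big|\sum_{n\in B}\cR_n\Big|\,d\mu\le C\psi(m_J)\big(\sqrt{m_J}+m_J/\sqrt V\big)\Lambda\le C\Lambda .
\]
There are at most $CN/V$ such blocks, since $m_J>c_0V/2$.

\medskip\noindent\textbf{Conclusion.}
By \eqref{stein}, $w^p\le C(N/V)(w+N/V)^{p-1}$. Hence $w\le CN/V$.
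\end{proof}

\section{Optimal rates for $\phi$-, $\rho$- and $\alpha$-mixing sequences}\label{S5}

The estimate \eqref{psicov} conditions on the past and the future at once, and it is not available for these coefficients. We therefore use Lindeberg's method, as in \cite{R96,DR08,DMR23}, with an induction on the distance in the spirit of \cite{Bo}. Let $p>1$.

\medskip\noindent\textbf{Assumption 2.}
\begin{itemize}
\item[(M1)] For some $a>1/2$, $\|P(A|\cF_k)-P(A)\|_p\le Kn^{-a}$ for all $k,n$ and $A\in\cF^{k+n}$.
\item[(M2)] For every $\eta>0$, $E\big[|S_I|^{p+2};|S_I|>|I|^{1/2+\eta}\big]\le K_\eta|I|$ for all intervals $I$.
\item[(M3)] $V_I\ge c|I|$ for all intervals with $|I|\ge n_0$.
\end{itemize}

\begin{theorem}\label{Lind}
If $X_1,\ldots,X_N$ satisfy Assumption 2, then $\cW_p(S_N,N(0,V_N))\le C$, where $C$ depends only on $p$ and on the constants in the assumption.
\end{theorem}

Put $\alpha(0)=1/2$ and $\alpha^{-1}(v)=\#\{n\ge0:\alpha(n)>v\}$. Let $Q(v)=\sup_j\inf\{x:P(|X_j|>x)\le v\}$.

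\begin{corollary}\label{mix}
Let $p>1$ and assume (M3). Then \eqref{opt} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\sup_j\|X_j\|_{p+2}<\infty$ and $\phi(n)=O(n^{-a})$ with $a>1/2$;
\item[(ii)] $\sup_j\|X_j\|_{p+2}<\infty$ and $\rho(n)=O(n^{-a})$ with $a>\max(2,p)/4$;
\item[(iii)] $\int_0^1\alpha^{-1}(v)^{p+1}Q(v)^{p+2}dv<\infty$. For uniformly bounded variables this holds if $\sum n^p\alpha(n)<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
The norm in (M1) is at most each of $\phi(n)$, $\rho(n)^{\min(1,2/p)}$ and $\alpha(n)^{1/p}$. In case (iii), $\alpha(n)=O(n^{-p-1})$. So (M1) holds in all cases. In cases (i) and (ii), (M2) follows from Lemma \ref{FN}. In case (iii) we use Rio's Fuk--Nagaev inequality \cite[Theorem 6.2]{R17}: for $x>0$ and $r\ge1$,
\[
P(|S_I|\ge4x)\le4\Big(1+\frac{x^2}{rs_I^2}\Big)^{-r/2}+\frac{4|I|}x\int_0^1Q\,\one\{\alpha^{-1}Q>x/r\}\,dv .
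\]
Here $s_I^2=\sum_{i,j\in I}|\Cov(X_i,X_j)|\le4|I|\int_0^1\alpha^{-1}Q^2\,dv$. Multiply by $x^{p+1}$ and integrate over $x\ge|I|^{1/2+\eta}/8$, with $r$ large. This gives (M2).
\end{proof}

\subsection{Covariance estimates}

By (M2), if $|I|\le m$, $t\ge m^{1/2+\eta}$ and $0\le s\le p+2$, then
\begin{equation}\label{tail}
E[|S_I|^s;|S_I|>t]\le C_\eta\, mt^{s-p-2}.
\end{equation}
Below, $\kappa$ is any $1$-Lipschitz function. The exponent $\delta>0$ depends only on $p$ and $a$, and we decrease it from one lemma to the next.

\begin{lemma}\label{gordin}
There are $r>p$ and $\delta>0$ such that, for every interval $I\subset[k+m,\infty)$ with $m\geq1$,
\[
\|E[\kappa(S_I)|\cF_k]-E\kappa(S_I)\|_r\le Cm^{-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\tau_n$ be the sum over $I\cap[k+n,\infty)$. Then $\kappa(S_I)-\kappa(0)$ is the sum, over $n=m,2m,4m,\ldots$, of the variables $\xi_n=\kappa(\tau_n)-\kappa(\tau_{2n})$. Each $\xi_n$ is $\cF^{k+n}$-measurable and is dominated by the absolute value of a sum over an interval of length at most $n$. Fix $0<\eta<a-1/2$, and split $\xi_n$ at level $t=n^{1/2+\eta}$.

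For $r\geq p$, (M1) gives $\|P(A|\cF_k)-P(A)\|_r\le Cn^{-ap/r}$. Integrating over level sets, the bounded part of $\xi_n$ contributes at most $Ctn^{-ap/r}$. By \eqref{tail}, the other part contributes at most $C(nt^{r-p-2})^{1/r}$. Both are negative powers of $n$ when $r=p$, and hence also when $r$ is slightly larger.
\end{proof}

Fix $b$ with $r/(r-1)<b<p/(p-1)$ and $p_0:=(p-1)b\ge1$. Note that $p_0<p$.

\begin{lemma}\label{cov}
Let the interval $J$ lie to the left of the interval $I$, let $\tau\ge1$, and let $J^-$ be $J$ without its last $\lceil\tau\rceil$ points. Suppose that $|\Phi|\le\Gamma$ and $|\Phi(x)-\Phi(y)|\le\tau^{-1}|x-y|(\Gamma(x)+\Gamma(y))$ for all $x,y$. Then
\[
|\Cov(\Phi(S_J),\kappa(S_I))|\le C\tau^{-\delta}\big(\|\Gamma(S_J)\|_b+\|\Gamma(S_{J^-})\|_b\big).
\]
\end{lemma}

\begin{proof}
Lemma \ref{gordin} with $m=\lceil\tau\rceil$ bounds the covariance of $\Phi(S_{J^-})$ with $\kappa(S_I)$. With $m=1$, it bounds the remaining covariance by $C\|\Phi(S_J)-\Phi(S_{J^-})\|_{r/(r-1)}$. Put $R=S_J-S_{J^-}$. Then
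\[
|\Phi(S_J)-\Phi(S_{J^-})|\le\min(1,|R|/\tau)\big(\Gamma(S_J)+\Gamma(S_{J^-})\big).
\]
By \eqref{tail}, $ER^2\le C\tau^{3/2}$, so $\|\min(1,|R|/\tau)\|_s\le C\tau^{-1/(2s)}$ for $s\ge2$. Apply H\"older's inequality with $s$ large.
\end{proof}

\begin{lemma}\label{mom}
For adjacent intervals $J,I$ of length at most $m$, $|ES_JS_I|\le Cm^{1/2-\delta}$. For every interval $I$, $V_I+|ES_I^3|\le C|I|$.
\end{lemma}

\begin{proof}
Let $J$ be the left interval, let $t=m^{1/2+\eta}$, and let $\bar x$ be the point of $[-t,t]$ nearest to $x$. For $(i,k)=(1,1),(2,1),(1,2)$ we have $ES_J^iS_I^k=\Cov(S_J^i,S_I^k)$. By \eqref{tail}, replacing $S_J,S_I$ by $\bar S_J,\bar S_I$ changes this covariance by at most $Cmt^{i+k-p-2}\le Ct^{i+k-p}$. Lemma \ref{cov}, with $\Phi(x)=\bar x^i$, $\Gamma=t^i$, $\tau=t$ and $\kappa(y)=\bar y^k/(kt^{k-1})$, bounds the new covariance by $Ct^{i+k-1-\delta}$. Since $p>1$, a small $\eta$ gives $|ES_J^iS_I^k|\le Cm^{(i+k-1)/2-\delta}$ with a smaller $\delta$. The last assertion follows by repeated bisection of $I$.
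\end{proof}

\subsection{Proof of Theorem \ref{Lind}}

Let $D$ be the maximum of $1$ and of $\cW_p(S_I,G_I)$ over all intervals $I\subset[1,N]$. Put $V=V_N$ and $w=\cW_p(S_N,G)$. We shall prove that for all large $n_1$,
\begin{equation}\label{goal}
w^p\le Cn_1^{-c}D^p+C(n_1)D^{p-1},
\end{equation}
where $C,c$ do not depend on $n_1$. Every subinterval satisfies the same assumptions, so \eqref{goal} then holds with $D$ in place of $w$. Choosing $n_1$ large gives $D\le C$. We may assume $N>n_1$. Let $u$ and $h$ be given by Lemma \ref{test}.

\medskip\noindent\textbf{Smoothing.}
For $\sigma>0$, the function $U_\sigma(x)=\|u(x+\sigma Z)\|_{p_0}$ is $1$-Lipschitz. Suppose that $|g|\le|u|^{p-1}$ and put $g_\sigma(x)=Eg(x+\sigma Z)$. Differentiating the Gaussian kernel and applying H\"older's inequality with exponent $b>1$, we get
\begin{equation}\label{smooth}
|g_\sigma^{(j)}(x+y)|\le C_{j,K}\,\sigma^{-j}U_\sigma(x)^{p-1}\qquad(j\ge0,\ |y|\le K\sigma).
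\end{equation}

\noindent\textbf{Blocks.}
Let $\ve=\delta/8$. Put $L_1=n_1$ and $L_{k+1}=\min(N,L_k+\lceil L_k^{1-\ve}\rceil)$, until $N$ is reached. Let
\[
I_0=(N-L_1,N],\qquad I_k=(N-L_{k+1},N-L_k],\qquad\sigma_k^2=\sum_{j<k}V_{I_j}.
\]
By (M3) and Lemma \ref{mom}, $\sigma_k^2\asymp L_k$. At most $L^\ve+1$ of the $L_k$ lie in $[L,2L]$. So there are at most $CN^\ve$ blocks, and
\begin{equation}\label{sumL}
\sum_kL_k^{-\beta}\le C_\beta\, n_1^{\ve-\beta}\qquad(\beta>\ve).
\end{equation}
By Lemma \ref{mom}, $\tilde V:=\sum_jV_{I_j}=V+O(\sqrt N)$.

Let $F_k(x)=Eh(x+\sigma_kZ)$. For any $\xi,\xi'$,
\[
|Eh(\xi)-Eh(\xi')|\le\|\xi-\xi'\|_p\big(\|u(\xi)\|_p+\|\xi-\xi'\|_p\big)^{p-1}.
\]
Since $\|u(S_N)\|_p\le2D$, it follows that
\[
|Eh(S_N)-EF_1(S_{N-L_1})|+|Eh(\sqrt{\tilde V}Z)-Eh(G)|\le C(n_1)D^{p-1}.
\]
The difference $EF_1(S_{N-L_1})-Eh(\sqrt{\tilde V}Z)$ is the sum over $k\ge1$ of
\[
\Delta_k=EF(S_i+S_I)-EF(S_i+G_I),
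\]
where $F=F_k$, $I=I_k$, $i=N-L_{k+1}$, and $G_I$ is independent of $S_i$.

Fix $k$, and write $L=L_k$, $\sigma=\sigma_k$, $U=U_\sigma$, $\ell=|I|$ and $t=L^{1/2-3\ve/8}$. For large $n_1$ we have $\ell^{1/2+\ve/8}\le t\le\min(\sigma,\sqrt N)$. So \eqref{tail} applies to $S_I$ at all levels from $t$ upwards, and it also holds for $G_I$.

Let $j$ be $i$ or $(i-\lceil\sigma\rceil)_+$, and write $G_j$ for $G_{[1,j]}$. By Lemma \ref{mom}, $V_j+\sigma^2=V-V_I+O(\sqrt N)$, which lies between $V/2$ and $V+C\sqrt V$. A centered Gaussian law with variance in $[V/2,V]$ has density at most $\sqrt2$ with respect to $N(0,V)$. One with variance in $[V,V+C\sqrt V]$ is within $C$ of $N(0,V)$ in $\cW_p$. Therefore
\begin{equation}\label{U1}
\|U(G_i)\|_p\le\|u(G_i+\sigma Z)\|_p\le CD.
\end{equation}
Moreover, $\cW_p(S_j,G_j)\le D$ and $p_0<p$. So \eqref{dens} and H\"older's inequality give
\begin{equation}\label{U2}
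\|U(S_j+z)\|_{p_0}\le D+\|u(G_j+z+\sigma Z)\|_{p_0}\le CD\qquad(|z|\le\sqrt N).
\end{equation}

Let $S_I^*$ be a copy of $S_I$ independent of $S_i$. Put $H_0(y)=EF(G_i+y)$ and $H_1(y)=EF(S_i+y)-H_0(y)$. Then $\Delta_k=d+e_1+e_0$, where
\[
d=EF(S_i+S_I)-EF(S_i+S_I^*),\qquad e_\nu=EH_\nu(S_I)-EH_\nu(G_I).
\]

\noindent\textbf{Bound on $d$.}
Let $s=\min(\sigma^{1+\delta/2},\sqrt N)$, and let $\bar y$ be the point of $[-s,s]$ nearest to $y$. Taylor's formula gives
\[
F(x+\bar y)=F(x)+F'(x)\bar y+\int_{-s}^sF''(x+z)\kappa_z(y)\,dz,
\]
where $\kappa_z(y)=(\bar y-z)_+$ for $z>0$ and $\kappa_z(y)=(z-\bar y)_+$ for $z<0$. By \eqref{smooth}, Lemma \ref{cov} applies to $\Phi=F'(\cdot+z)$ and to $\Phi=\sigma F''(\cdot+z)$, with $\tau=\sigma$ and $\Gamma=CU(\cdot+z)^{p-1}$. By \eqref{U2},
\[
|EF(S_i+\bar S_I)-EF(S_i+\bar S_I^*)|\le C\sigma^{-\delta}(1+s/\sigma)D^{p-1}\le C\sigma^{-\delta/2}D^{p-1}.
\]
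Next let $\Phi(x)=E|u(x+\sigma Z)|^{p-1}$. Since $u$ is $1$-Lipschitz,
\[
|F(x+y)-F(x+\bar y)|\le C\Phi(x)(|y|-s)_++C|y|^p\one_{|y|>s}.
\]
Lemma \ref{cov} applies to this $\Phi$ too, with $\kappa(y)=(|y|-s)_+$. Together with \eqref{tail}, it bounds the expectation of the right side by $CD^{p-1}(\sigma^{-\delta}+\ell s^{-2})$, both at $(S_i,S_I)$ and at $(S_i,S_I^*)$. Hence
\[
|d|\le CD^{p-1}\big(L^{-\delta/4}+\ell/N\big).
\]

\noindent\textbf{Bound on $e_1$.}
Couple $S_i$ and $G_i$ so that $\xi=S_i-G_i$ has $\|\xi\|_p\le D$. By \eqref{smooth} and \eqref{U1}, for $0\le j\le3$ and $|y|\le\sigma$,
\[
|H_1^{(j)}(y)|\le C\sigma^{-j}E\big[|\xi|(U(G_i)+|\xi|)^{p-1}\big]\le C\sigma^{-j}D^p .
\]
In the same way, $|H_1(y)|\le CD(D+|y|)^{p-1}$ for all $y$. So $H_1$ differs from its quadratic Taylor polynomial at $0$ by at most $CD^p(|y|^3\sigma^{-3}+|y|^{p-1}\one_{|y|>\sigma})$. The first two moments of $S_I$ and $G_I$ agree, and \eqref{tail} yields
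\[
|e_1|\le CD^pt^3\sigma^{-3}\le CD^pL^{-9\ve/8}.
\]

\noindent\textbf{Bound on $e_0$.}
The function $H_0$ is $h$ smoothed at the scale $(V_i+\sigma^2)^{1/2}\asymp\sqrt N$. By \eqref{smooth} at this scale and \eqref{U1},
\[
|H_0^{(j)}(y)|\le CN^{(1-j)/2}D^{p-1}\qquad(1\le j\le4,\ |y|\le\sqrt N).
\]
Also $|H_0'(y)|\le C(D+|y|)^{p-1}$ for all $y$. By Lemma \ref{mom}, the cubic Taylor polynomial of $H_0$ at $0$ contributes at most $CD^{p-1}\ell/N$ to $e_0$.

Let $\tilde H$ be the Taylor remainder, and let $\hat y$ be the point of $[-t,t]$ nearest to $y$. The function $y\mapsto\tilde H(\hat y)$ has Lipschitz constant at most $CD^{p-1}t^3N^{-3/2}$, and $\cW_1(S_I,G_I)\le D$. Finally,
\[
|\tilde H(y)-\tilde H(\hat y)|\le CD^{p-1}N^{-1}|y|^{p+2}\one_{|y|>t},
\]
as one checks separately for $|y|\le\sqrt N$ and $|y|>\sqrt N$. By \eqref{tail},
\[
|e_0|\le CD^{p-1}\ell/N+CD^pL^{-9\ve/8}.
\]

\noindent\textbf{Conclusion.}
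By \eqref{sumL}, $\sum_k|\Delta_k|\le Cn_1^{-\ve/8}D^p+CD^{p-1}$. Lemma \ref{test} now gives \eqref{goal}. \qed

\subsection{Application to bounded sequences with arbitrary variance growth}

\begin{theorem}\label{novar}
Suppose that $\sup_j\|X_j\|_\infty<\infty$. Assume either that $\phi(n)=O(n^{-a})$ for some $a>1/2$, or that \eqref{psicond} holds. Then for every $p\ge1$ there is $C$ such that, whenever $V_N>0$,
\[
\cW_p(W_N,N(0,1))\le CV_N^{-1/2}.
\]
\end{theorem}

This was proved in \cite{HL} for $p=2$ under $\sum n^2\psi(n)<\infty$. As there, we group the variables into blocks of comparable variance. The tail estimate for the blocks follows Peligrad \cite{Pe}.

\begin{proof}
We may assume that $p>1$ and $|X_j|\le1$. In both cases $\rho(n)\le Cn^{-1/4}$. Fix $m$ with $\phi(m)\le1/8$, and let $A\ge m$ be large. The constants below do not depend on $A$ until it is fixed. Cut $[1,N]$ from the left into blocks, ending each block as soon as the $L^2$ norm of its sum reaches $A$. One incomplete block may remain. The sum over any subinterval of a block has $L^2$ norm at most $4A$.

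Let $\xi$ be the sum over a block, and let $\xi^*$ be the largest absolute value of its partial sums. Given the past at any time, the sum over the rest of the block exceeds $12A+m\le13A$ in absolute value with probability at most $1/9+1/8<1/4$. Stopping when the partial sums first leave $[-x,x]$, we get
\[
P(|\xi|>x+14A)\le\tfrac14P(\xi^*>x)\le\tfrac13P(|\xi|>x-13A).
\]
Hence $\|\xi\|_r\le C_rA$ for every $r$.

The sums $\xi_1,\ldots,\xi_M$ over the complete blocks mix at least as fast as $(X_j)$. By \eqref{shao}, a sum of $n$ consecutive $\xi_j$ has $L^2$ norm at most $CA\sqrt n$. Consider two adjacent sums of at most $n$ blocks each, and delete the first $g=\lceil A^{1/2}n^{1/4}\rceil$ variables $X_j$ from the second. This bounds their covariance by
\[
CgA\sqrt n+Cg^{-1/4}A^2n\le CA^{15/8}n^{15/16}.
\]
By repeated bisection, the variance of a sum of $n$ consecutive $\xi_j$ is at least $A^2n-CA^{15/8}n$. Fix $A$ so large that this is at least $A^2n/2$.

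Now Theorem \ref{Lind}, as in Corollary \ref{mix}(i), or Theorem \ref{Psi} applies to $\xi_1,\ldots,\xi_M$. It shows that their sum is within $C$, in $\cW_p$, of the centered Gaussian law with the same variance. The incomplete block changes the sum by $O(1)$ in $L^p$, and its standard deviation by $O(1)$. Thus $\cW_p(S_N,N(0,V_N))\le C$.
\end{proof}

\section{Sharpness of the mixing conditions}\label{S6}

\begin{theorem}\label{sharp}
Let $p>1$. In each of the following cases there is a centered sequence with the stated properties which satisfies (M3) and for which $\limsup_N\sqrt N\,\cW_p(W_N,N(0,1))=\infty$.
\begin{itemize}
\item[(a)] $(\psi_n)$ is a given positive nonincreasing sequence with $\sum n^{-1/2}\psi_n=\infty$. The $X_j$ are pairwise independent signs, and $\psi(n)\le\psi_n$ for all $n$.
\item[(b)] $p>2$ and $a<p/4$. All moments of the $X_j$ are bounded uniformly in $j$, and $\rho(n)=O(n^{-a})$.
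\item[(c)] $\theta<p+1$. The $X_j$ are signs, Assumption 1 holds with $L=1$ and a fixed $C_*$, and $\alpha(n)=O(n^{-\theta})$.
\end{itemize}
\end{theorem}

The example in (a) is weakly stationary. Since $\phi,\rho\le\psi$, it also shows that the exponent $a=1/2$ is insufficient for $\phi$ and for $\rho$. We do not decide the endpoints $a=p/4$ in (b) and $\theta=p+1$ in (c).

\begin{proof}
\textbf{(a)} Replacing $\psi_n$ by $\min(\psi_n,n^{-1/2})$ keeps the series divergent, by Cauchy condensation. So we assume $\psi_n\le n^{-1/2}$. Put $\ve_k=(\psi_{3^k}-\psi_{3^{k+1}})/10$. Summation by parts gives $\sum_k\ve_k3^{k/2}=\infty$.

Let $\nu_0$ be the law of a fair sign. Given a law $\nu_{k-1}$ on $\{\pm1\}^{3^{k-1}}$, let $s$ be the sum of the coordinates and $g=\frac12(\sgn s-\int\sgn s\,d\nu_{k-1})$. Define
\[
d\nu_k(x,y,z)=\big(1+\ve_kg(x)g(y)g(z)\big)\,d\nu_{k-1}(x)\,d\nu_{k-1}(y)\,d\nu_{k-1}(z).
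\]
Any two of $x,y,z$ are independent with law $\nu_{k-1}$. So the $\nu_k$ define a sequence of pairwise independent fair signs, and $V_I=|I|$.

Let $3^k\le n<3^{k+1}$. Any interval $[i,i+n)$ contains a multiple $l$ of $3^k$. The triadic intervals containing both $l$ and $l+1$ have lengths $3^j$ with $j>k$, and there is at most one of each length. Hence the law of the sequence has density between $e^{-2\beta}$ and $e^\beta$ with respect to a law under which $\cF_l$ and $\cF^{l+1}$ are independent. Here $\beta=\sum_{j>k}\ve_j\le\psi_n/10$. It follows that $\psi(n)\le e^{5\beta}-1\le\psi_n$.

By \eqref{shao}, all moments of $W_N$ are bounded in $N$. In particular, $\int gs\,d\nu_{k-1}=\frac12\int|s|\,d\nu_{k-1}\ge c3^{k/2}$. The third moments $\mu_k=ES_{3^k}^3$ satisfy $\mu_k=3\mu_{k-1}+6\ve_k(\int gs\,d\nu_{k-1})^3$. So for $N=3^k$,
\[
\sqrt N\,EW_N^3=3^{-k}\mu_k\ge c\sum_{j\le k}\ve_j3^{j/2}\to\infty .
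\]
On the other hand, H\"older's inequality gives $EW_N^3\le C\cW_p(W_N,N(0,1))$.

\medskip
For (b) and (c) we construct finite stretches whose sums are arbitrarily far, in $\cW_p$, from the centered Gaussian law with the same variance. We then concatenate independent stretches. If these distances grow fast enough, the earlier stretches do not affect the conclusion. The lower bounds use the inequality
\begin{equation}\label{lower}
\cW_p(\xi,\xi')\ge\big|\,\|(|\xi|-x)_+\|_p-\|(|\xi'|-x)_+\|_p\big|.
\end{equation}

\noindent\textbf{(b)} We may assume $a>1/2$. Let $P_0$ be the law of $\ell$ independent standard normal variables, with sum $s$. Choose $x$ with $P_0(|s|>x)=\pi:=\ell^{-2a}$. The stretch has density
\[
\varrho=(1-\pi/2)^{-1}\big(1-\tfrac12\one\{|s|>x\}\big)
\]
with respect to $P_0$. Since $1/2\le\varrho\le2$ and $\varrho$ is even, the coordinates are centered, their moments are bounded, and (M3) holds.

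Let $F_1,F_2$ depend on disjoint sets of coordinates. We have $\|\varrho-1\|_{L^2(P_0)}\le C\sqrt\pi$. Centering $F_1,F_2$ under $P_0$ and applying the Cauchy--Schwarz inequality gives
\[
|\Cov(F_1,F_2)|\le C\sqrt\pi\,(\Var_{P_0}F_1\Var_{P_0}F_2)^{1/2}\le C\ell^{-a}(\Var F_1\Var F_2)^{1/2}.
\]
At most one stretch meets both sides of a gap of length $n$, and it has $\ell>n$. So $\rho(n)=O(n^{-a})$.

The standard deviation of $s$ is $\sqrt\ell\,(1+O(\pi\log\ell))=\sqrt\ell+o(1)$. The tails of $s$ beyond $x$ are essentially half of the Gaussian ones. So \eqref{lower} gives
\[
\cW_p(s,N(0,\ell))\ge c\,\pi^{1/p}\sqrt{\ell/\log\ell}\to\infty .
\]

\noindent\textbf{(c)} We may assume $\theta>2$. Fix $0<\ve<p+1-\theta$ with $\ve<1$. The stretch consists of $n=\lceil m^{1-\ve}\rceil$ independent blocks of length $m$. With probability $m^{-\theta}$ a block repeats a single fair sign, and otherwise it consists of independent fair signs. Decoupling the two sides of a gap affects at most one block, which is longer than the gap, and it costs at most $3m^{-\theta}$ in total variation. This gives Assumption 1 and the bound on $\alpha$. Also $|I|\le V_I\le2|I|$.

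With probability at least $cnm^{-\theta}$, some block is of the first kind and the sum $s$ of the stretch satisfies $|s|\ge m$. Hence $E(|s|-m/2)_+^p\ge cm^{p+1-\theta-\ve}\to\infty$. For a centered Gaussian variable with variance $O(m^{2-\ve})$, the same expectation tends to $0$. Now apply \eqref{lower}.
\end{proof}

\end{document}
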